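# The critical line for quantum turbulence in a finite size superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitude-time boundary between a trapped Bose-Einstein condensate with a few vortices and a turbulent one is derived from the three-dimensional Gross-Pitaevskii equation, with no damping and no fitted parameter. The amplitude $A$ is the peak strain rate of the smooth flow imposed by the external field. We prove that no such excitation multiplies the net number of vortices faster than $e^{At}$. We then construct stirring cycles, independent of the size of the cloud, that multiply a single vortex at a rate arbitrarily close to this limit. For a large cloud, the least amplitude that produces $l_0/\xi$ vortices is therefore asymptotic to $\ln(l_0/\xi)/(t-t_0)$. Here $l_0$ is the oscillator length, $\xi$ is the healing length, and $t_0$ is the time at which the first vortex is present.

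## I. Introduction

A turbulent superfluid contains a dense tangle of quantized vortex lines. In liquid helium, the tangle is usually understood to grow from a few remnant lines [1]. In a trapped Bose-Einstein condensate (BEC), turbulence was first obtained by adding an oscillating field to the trap [2]. As the amplitude or the duration of the excitation grows, separate vortices give way to a tangle, and the two regimes are divided by a line on the amplitude-time plane [3,4].

Shiozaki, Telles, Yukalov and Bagnato [3] explained this line by an energy balance. They assumed that a fixed fraction of a constant pumping power goes into vortices, and that turbulence begins when their number reaches $N_c\approx l_0/\xi$. This gives

$$A_c(t)=\frac{C}{t-t_0},\tag{1}$$

with $C$ and $t_0$ taken from the data. The model is the one presented in the review [5]. Later studies located this and further transitions through the injected energy and through simulations [6,7]. On the rigorous side, solutions of the Gross-Pitaevskii (GP) equation with prescribed reconnections have been constructed [8], and the motion of a smooth filament has been analyzed [9]. We know of no earlier derivation of the critical line from the GP equation, and no earlier proof that its solutions can multiply vortices exponentially.

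In this paper we obtain both. For the class of smooth excitations defined in Sec. II, we show that in a large cloud

$$A_c(t)\simeq\frac{\ln(l_0/\xi)}{t-t_0}.\tag{2}$$

No excitation of the class reaches the threshold below this line, and some excitation reaches it just above. The coefficient of the logarithm is exactly one.

Several ingredients come from other fields. The energy estimate is the modulated energy method [10,11]. Measuring vortices by a Jacobian and following them through the momentum balance are standard in Ginzburg-Landau theory [12,13]. Finding the potential that sustains a chosen flow is the fast-forward method [14]. The multiplication is a superfluid version of the helical dynamo [15], with a strain bound like that of Backus [16]. Averaging over random cycles to isolate a growing mode goes back to renewing flows [17] and was used rigorously by Rowan [18]. Large shears underlie the fast dynamo of Ref. [19]. General maps have been built from gradient flows in Refs. [20,21]. What we add is an exact construction with asymptotically minimal strain, and control of the nonlinear GP dynamics until the tangle has formed.

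We first define the excitation and the turbulence criterion. We then derive the pumped energy, the number of vortices and the critical line, and finally discuss the role of the finite size.

## II. Excitation and turbulence criterion

Let $\bar\omega$ be the mean trap frequency and $\mu$ the chemical potential, so that $l_0=\sqrt{\hbar/m\bar\omega}$ and $\xi=\hbar/\sqrt{2m\mu}$. We measure length in units of $R=\sqrt{\mu/m\bar\omega^2}$, time in units of $1/\bar\omega$, and density in units of its Thomas-Fermi peak value. The GP equation reads

$$i\epsilon\,\partial_t\psi=-\frac{\epsilon^2}{2}\Delta\psi+V\psi+|\psi|^2\psi,\qquad \epsilon=\frac{2\xi^2}{l_0^2}=\frac{\sqrt2\,\xi}{R},\tag{3}$$

with $V$ counted from $\mu$. A large cloud means $\epsilon\to0$. We write $\ell=\ln(1/\epsilon)$ and $\tau=t-t_0$.

At rest, $V=-h_0$ with $h_0(x)=v_0(|\mathsf Dx|)$, where $\mathsf D$ is the diagonal matrix of the ratios $\omega_i/\bar\omega$. The profile $v_0(s)$ is smooth and nonincreasing, equals $1-s^2/2$ for $s\le2$, and is constant for large $s$. The trap is thus harmonic around the cloud and has finite depth. The upper bounds below also hold for the full parabola. The Thomas-Fermi density is $\rho_0=(h_0)_+$, where $h_\pm=\max(\pm h,0)$.

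We call an excitation $V(x,t)$ *laminar* if the Thomas-Fermi hydrodynamics has a smooth solution for it. That is, there is a smooth phase $S$ such that

$$u=\nabla S,\qquad h=-V-\partial_tS-\tfrac12|u|^2,\qquad \rho=h_+,\qquad \partial_t\rho+\nabla\cdot(\rho u)=0,\tag{4}$$

with $S=0$ and $h=h_0$ at $t=t_0$. The spatial derivatives of $V$, $S$ and $\partial_tS$ of order two and higher are assumed bounded on finite time intervals. The word laminar refers to the imposed flow only, and places no restriction on $\psi$.

Put $\theta=\nabla\cdot u$ and $D_t=\partial_t+u\cdot\nabla$. The excitation has *amplitude* $A$ and *roughness* $b$ if, everywhere,

$$\|\nabla u\|\le A,\qquad |\theta|\le2A,\qquad |D_th|\le2A|h|,\qquad |\Delta\theta|\le bA,\tag{5}$$

where $\|\cdot\|$ is the operator norm. The first two conditions say that neither material lengths nor the local healing length change at a relative rate above $A$. The third is equivalent to the second inside the cloud and extends it to the outside.

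Any displacement, rotation or modulation of a harmonic trap is laminar with $b=0$, since $S$ and $h$ remain quadratic [22,23]. For a weak nonresonant deformation of the trap, $A$ is proportional to the field amplitude.

For these potentials, Eq. (3) is globally well posed for data with $\psi,\nabla\psi,|x|\psi\in L^2$, and smoothness and decay are preserved [24]. We compute with smooth decaying solutions. The resulting estimates extend to all such data by continuity.

We remove the imposed flow by setting $\phi=e^{-iS/\epsilon}\psi$, which has the same vortices as $\psi$. Let $n=|\phi|^2$ and $J=\epsilon\,\mathrm{Im}(\bar\phi\nabla\phi)$. The energy not contained in the imposed flow is

$$H=\int\Big[\frac{\epsilon^2}{2}|\nabla\phi|^2+\frac12(n-\rho)^2+h_-n\Big]dx .\tag{6}$$

Vortices are seen as dark regions. We fix $0<r<1$, call a point dark if $n<r^2$, and define the vorticity

$$\Omega=\frac{\mathbb 1_{\{n<r^2\}}}{\pi r^2}\,\nabla\mathrm{Re}\,\phi\times\nabla\mathrm{Im}\,\phi=\frac1{2\pi\epsilon}\,\nabla\times\frac{J}{\max(n,r^2)} .\tag{7}$$

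By the coarea formula, $\Omega$ is the average of the oriented curves $\{\phi=w\}$ over $|w|<r$. Its flux through a surface whose rim avoids the dark regions is an integer, the sum of the vortex charges.

For a test field $a$, put $N[a]=\int\Omega\cdot a\,dx$. The *net number of vortices* and the *total vortex length* are

$$N=\sup_aN[a],\qquad L=\int_{\rho>r^2}|\Omega|\,dx\ \ge N,\tag{8}$$

where $a$ is supported in $\{\rho>r^2\}$ and has $\|a\|_{C^3}\le1$. Thus $N$ counts the lines whose circulation survives averaging on the scale of the cloud. Following Ref. [3], we call the cloud turbulent when $N\ge N_c=l_0/\xi$. The criterion based on $L$ is treated as well.

At $t=t_0$ we assume, with $C_0$ independent of $\epsilon$,

$$H\le C_0\epsilon^2\ell,\qquad \int n\,dx\le C_0 .\tag{9}$$

This holds for the ground state and for a cloud with a few vortices.

For the growth result we also assume that one vortex is present. This means that, as $\epsilon\to0$, $N[a]\to\int_\gamma a\cdot dx$ for every test field, where $\gamma$ is a smooth embedded curve meeting $\{\rho_0>r^2\}$. An example satisfying both assumptions is

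$$\psi=\frac{\rho_0}{\sqrt{\rho_0+\epsilon}}\;\frac{x_1+ix_2}{\sqrt{x_1^2+x_2^2+\epsilon^2}} .$$

Below, $c$ and $C$ denote positive constants that do not depend on $\epsilon$, $A$ or $t$.

## III. Theoretical model

### A. Pumped energy

Equations (3) and (4) give

$$\partial_t\phi=-\Big(u\cdot\nabla+\frac\theta2\Big)\phi-\frac i\epsilon\Big(-\frac{\epsilon^2}2\Delta+n-h\Big)\phi .\tag{10}$$

The second term is the Hamiltonian flow of $H$ at frozen $h$, so it leaves $H$ unchanged. The first term transports $n$ by the same continuity equation as $\rho$. Integrating by parts, we find

$$\dot H=-\epsilon^2\!\int\partial_ku_l\,\mathrm{Re}(\partial_k\bar\phi\,\partial_l\phi)-\frac12\int\theta(n-\rho)^2+\int n\,D_th_-+\frac{\epsilon^2}4\int n\,\Delta\theta .\tag{11}$$

By Eq. (5), each of the first three terms is at most $2A$ times the corresponding term of $H$. Hence $\dot H\le2AH+\epsilon^2bAC_0/4$, and

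$$H(t)\le C_0\,\epsilon^2\,(\ell+b/8)\,e^{2A\tau}.\tag{12}$$

The first form of Eq. (7) gives $|\Omega|\le|\nabla\phi|^2/2\pi r^2$. The second gives $|N[a]|\le\|\nabla\phi\|_2\|\nabla\times a\|_2/2\pi r$. The support of $a$ has volume at most $r^{-2}\int\rho_0$. Therefore $N\le C\sqrt H/\epsilon$ and $L\le CH/\epsilon^2$.

It follows that **every laminar excitation obeys**

$$N(t)\le C\sqrt{\ell+b}\;e^{A\tau},\qquad L(t)\le C(\ell+b)\,e^{2A\tau}.\tag{13}$$

### B. Balance of circulation

Energy alone cannot show that vortices are produced, since it may go into sound. We need a quantitative form of Kelvin's theorem.

We identify $a$ with the one-form $a\cdot dx$. Its pull-back by a map $\Phi$ is $\Phi^*a=(D\Phi)^{T}a\circ\Phi$. For $a$ supported inside the cloud, put

$$\Gamma[a]=\int J\cdot X\,dx,\qquad X=\frac{\nabla\times a}{\rho}.\tag{14}$$

Let $a$ be carried by the flow $u$ as a one-form. Then $D_tX=(X\cdot\nabla)u$ and $\nabla\cdot(\rho X)=0$. Equation (10) gives

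$$\partial_tJ_l=-\partial_k(u_kJ_l)-J_k\partial_lu_k-\epsilon^2\partial_k\mathrm{Re}(\partial_k\bar\phi\,\partial_l\phi)+\frac{\epsilon^2}4\partial_l\Delta n-n\,\partial_l(n-h).$$

In $\dot\Gamma$, the two terms containing $u$ cancel against $\partial_tX$. In the last term, $h=\rho$ on the support of $X$. We write $n=\rho+(n-\rho)$, and the part proportional to $\rho$ drops out because $\nabla\cdot(\rho X)=0$. What remains is

$$\dot\Gamma=\epsilon^2\!\int\partial_kX_l\,\mathrm{Re}(\partial_k\bar\phi\,\partial_l\phi)+\frac12\int(n-\rho)^2\,\nabla\cdot X+\frac{\epsilon^2}4\int\nabla n\cdot\nabla(\nabla\cdot X).\tag{15}$$

Using $|\nabla n|\le n+|\nabla\phi|^2$, we obtain

$$|\dot\Gamma|\le C\,\|X\|_{C^2}\,(H+\epsilon^2).\tag{16}$$

This holds whatever reconnections or sound emission take place.

Where $\rho>r^2$, we have $|\max(n,r^2)-\rho|\le|n-\rho|$. So for $a$ supported there,

$$\big|\Gamma[a]-2\pi\epsilon N[a]\big|\le\frac{\|\nabla\times a\|_\infty}{r^3}\int\epsilon|\nabla\phi|\,|n-\rho|\le\frac{\|\nabla\times a\|_\infty}{r^3}\,H .\tag{17}$$

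### C. Stirring by irrotational flows

A potential can impose only gradient flows. Conversely, given a gradient flow, we can transport $h$ by $\partial_th+\nabla\cdot(hu)=0$ and read off $V$ from Eq. (4). We therefore need to know which maps such flows produce.

We define the *cost* of a flow as the integral of $\sup_x\max(\|\nabla u\|,|\theta|/2)$ along it. Costs add under composition. They are unchanged by reversal, by a change of speed, and by conjugation with a similarity.

Two elementary flows will be used:

- A positive symmetric matrix $E$ is produced by $u=(\ln E)x$.
- For a unit vector $e$ and $|f'|\le1/2$, the compression $G_e(x)=x+f(e\cdot x)e$ is produced along the path $x+sf(e\cdot x)e$, $0\le s\le1$. Its velocity is parallel to $e$ and depends only on $e\cdot x$, so it is a gradient. The strain is $|f'/(1+sf')|\le1$.

**Shears.** Consider $Y(x)=x+f(x_j)e_i$ with $i\ne j$ and $|f'|\le1/2$. Let $E$ be the positive square root of the matrix that acts as $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ on $(e_j,e_i)$ and fixes the third axis. Then $e=Ee_j$ is a unit vector, and

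$$EG_eE^{-1}x=x+f(x_j)(e_j+e_i)=G_{e_j}(Yx).$$

Hence, exactly,

$$Y=G_{e_j}^{-1}\,E\,G_e\,E^{-1},\tag{18}$$

at a cost of at most $4$. A steeper shear is a product of equal pieces of this kind. So the cost of a shear, and the number of elementary flows in it, are bounded in terms of $\sup|f'|$ alone.

**Localized shears.** Given a shear $Y$ and a bounded set, there is a product of ten shears that equals $Y$ on the set and is the identity outside a larger bounded set.

To see this, cut off $f$ outside the range of $x_j$ on the set. Choose the unit of length so that the set lies in the cube $|x|_\infty\le1$, $f$ is supported in $[-1,1]$, and $|f|\le1$. Let $0\le\chi\le1$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. With $k$ the third index, put

$$Q_1x=x+2\chi(x_i)e_j,\qquad Q_2x=x+4\chi(x_k)e_j,$$

$$Y_1=Y\,Q_1^{-1}Y^{-1}Q_1,\qquad Y_2=Y_1\,Q_2^{-1}Y_1^{-1}Q_2 .\tag{19}$$

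The map $Q_1$ sends the cube into $x_j\ge1$, where $Y$ is trivial, so $Y_1=Y$ on the cube. Also, $Y_1$ is the identity if $|x_i|\ge3$ or $|x_j|\ge3$. The map $Q_2$ sends the cube into $x_j\ge3$, so $Y_2=Y$ on the cube. Finally, $Y_2$ is the identity if $|x_i|\ge3$, $|x_j|\ge7$ or $|x_k|\ge2$.

All ten factors preserve volume and displace points only along $e_i$ or $e_j$. Rotations and translations are products of shears, so they can be localized in the same way.

### D. The coiling cycle

Write $x=(p,z)$ with $p=(x_1,x_2)$. Let $\Theta(p,z)=(\Theta_z(p),z)$ be a product of two localized shears that equals $(2x_1+x_2,\ x_1+x_2,\ z)$ on the unit ball. For $K\ge1$, $\sigma=\pm1$ and a phase $\varphi$, define

$$T(p,z)=\big(p+g(\sigma Kz+\varphi),\,z\big),\qquad g(\varphi)=(\cos\varphi,\sin\varphi).$$

The *coil* is the map

$$\mathcal C=T^{-1}\Theta T,\qquad \mathcal C(p,z)=\big(\zeta(p,z,\sigma Kz+\varphi),\,z\big),\tag{20}$$

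where $\zeta(p,z,\varphi)=\Theta_z(p+g(\varphi))-g(\varphi)$. It winds vertical lines into helices of pitch $2\pi/K$. It is the identity outside a ball $\mathcal B$ that is centered at the origin and does not depend on $K$.

**Cost of the coil.** The coil is a product of 24 shears, all with horizontal displacement. Conjugate them by

$$D_K=\mathrm{diag}(K^{-1/2},K^{-1/2},K^{1/2}).$$

The slope of a profile depending on $x_1$ or $x_2$ is unchanged. The slope of a profile depending on $z$ is divided by $K$. All the conjugated shears therefore have slopes bounded independently of $K$.

The map $D_K$ is produced by $u=(-x_1,-x_2,z)$ at cost $\frac12\ln K$. So $\mathcal C=D_K^{-1}(D_K\mathcal CD_K^{-1})D_K$ costs at most $\ln K$ plus a constant independent of $K$. Physically, the cloud is drawn into a needle, stirred at bounded cost, and restored.

**Average action of the coil.** Let $a$ be any one-form with $da=dx_1\wedge dx_2$ on $\mathcal B$. Then

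$$\mathcal C^*a=\sum_{i=1,2}a_i(\zeta,z)\big(\partial_p\zeta_i\,dp+\partial_z\zeta_i\,dz+\sigma K\,\partial_\varphi\zeta_i\,dz\big)+a_3(\zeta,z)\,dz ,$$

with $\zeta$ evaluated at the phase $\sigma Kz+\varphi$. Averaging over $\varphi$ removes the shift $\sigma Kz$. Multiplying by $\sigma$ and averaging over $\sigma$ then removes every term except the one proportional to $K$. That term is the integral of $a$ around the horizontal loop $\varphi\mapsto\zeta$. By Stokes' theorem,

$$\langle\sigma\,\mathcal C^*a\rangle_{\sigma,\varphi}=K\beta\,dz,\qquad \beta(p,z)=\frac1{2\pi}\oint\zeta_1\,d\zeta_2 .\tag{21}$$

The function $\beta$ is smooth, supported in $\mathcal B$, and independent of $a$ and $K$. At the origin the loop is $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)g(\varphi)$, so $\beta(0)=-1/2\neq0$.

**A form that reproduces itself.** We now rebuild such an $a$ out of displaced copies of $\beta\,dz$. Let $I$ be a multi-index of lowest order with $m_I=\int x^I\beta\,dx\ne0$, and put $q=x^Ix_2$. All lower moments vanish, so the convolution $q*\beta$ is an affine function, with

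$$\partial_2(q*\beta)=(-1)^{|I|}(I_2+1)\,m_I\ne0 .$$

Let $w$ be a constant times $q$ times a smooth cutoff that equals one on $2\mathcal B$. On $\mathcal B$, the two-form $d[(w*\beta)\,dz]$ is then constant and nonzero. We can therefore choose the constant and a rotation $\Pi$ so that the compactly supported form

$$a=\Pi^*\big[(w*\beta)\,dz\big]\tag{22}$$

satisfies $da=dx_1\wedge dx_2$ on $\mathcal B$.

For $y$ in the support of $w$, let $\mathcal R_y$ be a localized version of the rigid motion $x\mapsto\Pi x-y$. We take it to agree with that motion on a ball containing the preimages of $\mathcal B$ for all such $y$. Both maps are bijections and $\beta$ is supported in $\mathcal B$, so they pull $\beta\,dz$ back to the same form. Thus

$$a=\int w(y)\,\mathcal R_y^*(\beta\,dz)\,dy .$$

A *cycle* is the map $\Phi=\mathcal C\circ\mathcal R_y$. We draw $\sigma$ and $\varphi$ uniformly, and $y$ with density $|w|/W$, where $W=\int|w|$. Equation (21) then yields the exact relation

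$$\big\langle\sigma\,\mathrm{sgn}\,w(y)\;\Phi^*a\big\rangle=\Lambda\,a,\qquad \Lambda=K/W .\tag{23}$$

All cycles preserve volume and are the identity outside a ball $\mathcal B'$, which we take to contain the support of $a$. Neither $a$, $W$ nor $\mathcal B'$ depends on $K$.

### E. Number of vortices

To place the cycle in the trap, we first flatten the density. Choose a smooth positive function $v(s)$ that equals $v_0(s)$ where $v_0\ge r^2$, equals one for large $s$, and satisfies $\int_0^\infty(v-1)s^2ds=0$. The radial map

$$x\mapsto x\Big(3\int_0^1v(s|x|)\,s^2ds\Big)^{1/3}$$

has Jacobian $v(|x|)$ and is the identity far away. Interpolating linearly between $1$ and $v$ produces it by a radial flow, which is a gradient. Let $F$ be $\mathsf D$ followed by this map. Then $F$ carries the density on $\{\rho_0>r^2\}$ to the constant one.

Let $Z$ be a similarity that takes $\mathcal B'$ into this flat region, and put

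$$\hat\Phi=F^{-1}Z\,\Phi\,Z^{-1}F,\qquad \hat a=(Z^{-1}F)^*a .$$

Each $\hat\Phi$ preserves the density $h_0$ exactly, and Eq. (23) holds for $\hat\Phi$ and $\hat a$.

We choose $Z$ so that $\int_\gamma\hat a\ne0$. There is a straight line along which $a$ has nonzero integral. Otherwise, by Eq. (22) and the Fourier slice theorem, the transform of $w*\beta$ would vanish off the vertical axis, and $a$ would be zero. Let $Z$ take this line to the tangent of $F(\gamma)$ at a point of the flat region, and shrink its scale about that point. Then $\int_\gamma\hat a$ tends to the nonzero line integral, so a small fixed scale suffices. By Eqs. (9) and (17), for small $\epsilon$,

$$\big|\Gamma[\hat a](t_0)\big|\ge c\,\epsilon .$$

Each $\hat\Phi$ consists of a number of elementary flows that is independent of $K$. A flow with strain at most $c_i$ over a unit parameter interval can be run in time $(c_i+1)/A$, starting and ending smoothly at rest, with amplitude $A$. Using bounds $c_i$ common to all cycles, we obtain a common period $P$ with

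$$AP=\ln K+\kappa,\tag{24}$$

where $\kappa$ does not depend on $K$.

The resulting potential is laminar. In each elementary flow, $S$ is either quadratic or has bounded derivatives. The transported $h$ is bounded together with its derivatives, and $D_th=-\theta h$. The roughness $b$ depends on $K$ but not on $\epsilon$ or $A$. After each cycle, $V$ returns to the static trap.

We now apply independently drawn cycles, one after another. Let $\Gamma_\nu$ be the functional (14) at time $t_0+\nu P$. During the next cycle we use the transported form that ends as $\hat a$, and which therefore starts as $\hat\Phi^*\hat a$. The cycles form a compact family, so the corresponding $\|X\|_{C^2}$ is bounded uniformly. Integrating Eq. (16) with the help of Eq. (12) gives

$$\big|\Gamma_{\nu+1}[\hat a]-\Gamma_\nu[\hat\Phi^*\hat a]\big|\le CA^{-1}\epsilon^2\ell\,e^{2\nu AP}.$$

The functional $\Gamma_\nu$ is linear and does not depend on the next cycle. By Eq. (23), the average of $|\Gamma_\nu[\hat\Phi^*\hat a]|$ over that cycle is at least $\Lambda|\Gamma_\nu[\hat a]|$. Hence

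$$\langle|\Gamma_{\nu+1}[\hat a]|\rangle\ge\Lambda\,\langle|\Gamma_\nu[\hat a]|\rangle-CA^{-1}\epsilon^2\ell\,e^{2\nu AP}.\tag{25}$$

Given $0<\eta<1$, Eqs. (23) and (24) allow us to fix $K$ so large that

$$e^{(1-\eta)AP}\le\Lambda\le\tfrac12e^{2AP}.$$

We iterate Eq. (25), sum the geometric series of errors, and convert $\Gamma$ into $N$ by Eq. (17).

The outcome is that **for every $0<\eta<1$ there is a family of cycles, independent of $\epsilon$, such that**

$$\langle N(t)\rangle\ \ge\ c\,e^{(1-\eta)A\tau}-C\,(1+A^{-1})\,\epsilon\,\ell\,e^{2A\tau}\tag{26}$$

**for all small $\epsilon$, all $A>0$, and $\tau=P,2P,3P,\dots$** The random excitation uses no feedback. At least one sequence of cycles does as well as the average.

### F. The critical line

Consider a general threshold $N_c$ equal to a constant times $\epsilon^{-\alpha}$, with $0<\alpha<1$. The criterion of Ref. [3] is $\alpha=1/2$. Let $A_c(t)$ be the infimum of the amplitudes of laminar excitations with roughness $b$ that bring the one-vortex state to $N(t)\ge N_c$. We consider durations $0<\tau\le\epsilon^{-\delta}$, for a fixed $0<\delta<1-\alpha$.

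By Eq. (13), any such excitation has

$$A\tau\ge\ln N_c-\tfrac12\ln(\ell+b)-C .$$

Conversely, take $\eta$ so small that $\alpha(1+\eta)/(1-\eta)<1-\delta$. Let $\nu$ be the least number of cycles for which the first term of Eq. (26) reaches $2N_c$, and choose $A$ so that they last exactly $\tau$. Then

$$1\le A\tau\le\frac{\ln N_c}{1-\eta}+C .$$

In particular, $A^{-1}\le\epsilon^{-\delta}$. The second term of Eq. (26) is at most $C\epsilon^{1-\delta}\ell\,N_c^{2/(1-\eta)}$, which is $o(N_c)$ by the choice of $\eta$. So the threshold is reached.

We have thus proved the main result. **For every $\eta>0$, every sufficiently large fixed $b$, and all sufficiently small $\epsilon$,**

$$(1-\eta)\,\frac{\ln N_c}{t-t_0}\ \le\ A_c(t)\ \le\ (1+\eta)\,\frac{\ln N_c}{t-t_0},\qquad 0<t-t_0\le\epsilon^{-\delta}.\tag{27}$$

For $N_c=l_0/\xi$, this is Eq. (2).

Suppose that turbulence is defined instead by the total length, $L\ge N_c$. The upper bound in Eq. (27) still holds, since $L\ge N$. By Eq. (13), the lower bound holds with an extra factor $1/2$. The logarithmic law is then the same, and its coefficient lies between $1/2$ and $1$.

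## IV. Role of the finite size of atomic systems

The hyperbolic shape of Eq. (1) is confirmed, but its size dependence is different. With constant pumping power, $C$ is proportional to the number of vortices required, $l_0/\xi$. Equation (11) shows instead that, apart from a small quantum pressure term, the flow feeds $H$ at a rate controlled by the energy already present. The optimal growth is multiplicative, and the size enters only through a logarithm.

The size also limits how far the multiplication can be followed. Equation (27) covers every power of $R/\xi$ below the first. Since $N\le C\sqrt H/\epsilon$, reaching $N\sim R/\xi$ would require $H$ to be comparable to the whole interaction energy of the cloud.

The state produced is not a lattice of parallel lines. Take a test field $a'$ that is constant on a neighborhood of the stirred region $F^{-1}Z\mathcal B'$. Every cycle leaves $\nabla\times a'$ unchanged. Equations (16) and (17) then bound $|N[a']|$ by a constant plus an error of the same form as in Eq. (26). At the threshold, the vector sum of the line elements in that region is therefore $o(N_c)$. Opposite orientations balance, as in a tangle of vortices and antivortices.

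Purely harmonic excitations are less efficient. Suppose the axes of the cloud stay between fixed positive bounds. The flow is affine, so any test field transported backward has $\|X\|_{C^2}\le C$. Initially, $|\Gamma|\le C\sqrt H\le C\epsilon\sqrt\ell$. Equations (12), (16) and (17) give

$$N(t)\le C\sqrt\ell+C(1+\tau)\,\epsilon\,\ell\,e^{2A\tau}.\tag{28}$$

If $\tau$ grows more slowly than any power of $1/\epsilon$, reaching $N=l_0/\xi$ requires

$$A\tau\ge\Big(\tfrac32-o(1)\Big)\ln(l_0/\xi).$$

Such excitations need at least one and a half times the optimal amplitude.

The result has definite limits. It is asymptotic, and in the experiment of Ref. [3], where $l_0/\xi\approx20$, the corrections need not be small. We therefore make no numerical comparison. The thermal cloud is absent from Eq. (3). Excitations that create shocks, or that act on the scale of $\xi$, lie outside the class considered. The optimal cycles are anharmonic and deform the cloud strongly, although by a factor independent of its size. The first vortex is assumed, so $t_0$ is not computed. Finally, turbulence is identified by the number of vortices, and nothing is claimed about its energy spectrum.

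## V. Conclusions

We have derived the amplitude-time boundary of quantum turbulence from the conservative GP equation. Under any laminar excitation, the net number of vortices grows at most as $e^{A(t-t_0)}$. Explicit stirring cycles multiply one vortex at nearly this rate, up to almost $R/\xi$ lines. The two bounds meet at $A_c(t)\simeq\ln(l_0/\xi)/(t-t_0)$, which replaces the fitted constant of the energy-balance model by a definite function of the size of the superfluid.

It remains open whether a strictly periodic field can attain this line, and what the exact coefficient is when vortices are measured by their total length. The logarithmic dependence could be tested by varying the atom number or the scattering length under a fixed stirring protocol.
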